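\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tchi}{\tilde{\chi}}

\begin{document}

\title[Quadratic $L$-functions in intervals and progressions]{Non-vanishing of quadratic Dirichlet $L$-functions in short intervals and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show unconditionally that $L(1/2,\chi_D)\neq0$ for a positive proportion of the fundamental discriminants in every interval $(X,X+X^{3/5+\epsilon}]$, and of those of size $X$ in every reduced class to an odd modulus $q\le X^{2/5-\epsilon}$. For almost all moduli the range extends to $q\le X^{1/2-\epsilon}$. The proportion is explicit and tends to Soundararajan's $7/8$ as the family becomes dense.
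\end{abstract}

\keywords{Quadratic characters; non-vanishing; Zagier $L$-series; multiple Dirichlet series}
\subjclass[2020]{Primary: 11M06, 11M20, 11M32}

\maketitle

\section{Introduction}

Let $D$ be a fundamental discriminant and let $\chi_D$ be the corresponding primitive real character. Chowla conjectured that
\[
L(s,\chi_D)=\sum_{n=1}^{\infty}\frac{\chi_D(n)}{n^s}
\]
does not vanish at $s=1/2$. We study this question in the families
\[
\mathcal D=\{D\text{ fundamental}:\ X<\pm D\le X+H,\ D\equiv a\Mod{q}\},
\]
where the sign is fixed, $H\le X$, the modulus $q$ is odd and $(a,q)=1$. The sparseness of $\mathcal D$ is measured by
\[
Q:=qX/H.
\]

In the full family $|D|\le X$, Jutila \cite{Jut} found $\gg X/\log X$ non-zero central values. Soundararajan \cite[Theorem 1]{Sound} obtained the proportion $7/8$, and noted that a fixed progression can be treated in the same way. These results leave open whether a sparse family $\mathcal D$ contains a positive proportion of non-zero values. The second moment in \cite[Corollary 1.4]{Sound} has the error term $O(X^{5/6+\epsilon})$, which exceeds the length of the interval once $H<X^{5/6}$. Sono's sharper formula \cite{Sono} concerns a smooth average over a long range. For the family of all primitive characters, Basak and Zaharescu \cite{BZ} restricted the modulus to intervals and progressions whose sparseness is a small power. We know of no earlier theorem giving a positive proportion in every family $\mathcal D$ with $Q$ a fixed power of $X$.

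\begin{thm}\label{thm:main}
Let $0\le\eta<2/5$, $\epsilon>0$ and
\[
\vartheta=\max\Bigl(1-3\eta,\ \frac{2-5\eta}{3}\Bigr).
\]
If $X\ge X_0(\eta,\epsilon)$ and $Q\le X^{\eta}$, then
\begin{equation}\label{nonvan}
\#\{D\in\mathcal D:\ L(1/2,\chi_D)\ne0\}\ge\Bigl(1-\frac{1}{(1+\vartheta)^3}-\epsilon\Bigr)\#\mathcal D.
\end{equation}
\end{thm}

For $\eta=0,\ 1/6,\ 1/4,\ 1/3$ the proportion is $7/8$, $19/27$, $61/125$, $271/1000$, respectively. If we discard a few moduli, we can approach $X^{1/2}$.

\begin{thm}\label{thm:almostall}
Let $0<\eta<1/2$, $\epsilon>0$ and $H=X$. There is $\delta>0$ such that for large $X$ and $Q\le X^\eta$, all but $O(QX^{-\delta})$ odd moduli $q\in(Q/2,Q]$ satisfy \eqref{nonvan} with $\vartheta=\frac23(1-2\eta)$ for every $a$ coprime to $q$.
\end{thm}

Both theorems follow from an asymptotic formula for a mollified second moment. Let $q_0$ be $8$ times a fixed odd square-free number, and assume that $(q,q_0)=1$ and $(a,qq_0)=1$. Put
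\[
\F=\{d\ge1:\ d\equiv a\Mod{q},\ ad\text{ is the square of a unit modulo }q_0\}.
\]
This set has density $\Delta\asymp1/q$. Let $\xi$ be a real character modulo $q_0$, regarded as a character modulo $qq_0$, and let
\[
\M(d)=\sum_{l\le M}\frac{x_l\,\xi(l)}{\sqrt l}\leg{d}{l},\qquad W(x)=W_0\Bigl(\frac{x-X}{H}\Bigr).
\]
Here the $x_l\ll1$ are real and supported on square-free $l$, and $W_0$ is a fixed smooth function supported in $[0,1]$. In \eqref{P def} we define numbers $\PP_d\ge0$ which equal $L(1/2,\xi\,(\frac d\cdot))^2$ for square-free $d$.

\begin{thm}\label{thm:second}
For $M,Q\le X$ we have
\begin{equation}\label{second}
\sum_{d\in\F}W(d)\PP_d\M(d)^2=\Delta\int_0^\infty W(x)P_3(\log x)\,dx+\E,
\end{equation}
where $P_3$ is the polynomial of degree at most three given by \eqref{P3}, and
\begin{equation}\label{E bound}
\E\ll X^{\epsilon}\min\bigl(Q^{3/2}M^3,\ Q^2M^2+X^{1/2}M\bigr).
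\end{equation}
If $H=X$, then
\begin{equation}\label{E average}
\sum_{\substack{Q/2<q\le Q\\(q,q_0)=1}}\max_a|\E|\ll X^\epsilon\bigl(Q^2M^3+X^{1/2}QM\bigr).
\end{equation}
\end{thm}

In \cite{Sound} the second moment is evaluated by an approximate functional equation and one Poisson summation, and the dual sum is bounded by the quadratic large sieve. To reach sparse families we use the complete functional equation of the series $\sum_d\psi(d)\PP_d\M(d)^2d^{-w}$, where $\psi$ is a Dirichlet character. This equation comes from the $L$-series $\LL_d(s)$ of Zagier \cite{Zag}. A sum of products $\LL_d(s_1)\LL_d(s_2)$ can be rearranged as a sum of single series $\LL_{n_1n_2}(w)$, and we apply the functional equation of $\LL$ alternately in the two forms. For real characters the resulting object is the multiple Dirichlet series of type $A_3$. Its construction and its continuation by convexity are due to Bump, Friedberg and Hoffstein \cite{BFH}; see also \cite{CG,DGH,DW}.

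Our task is to control this functional equation uniformly in $\psi$ and in the twist $(\frac dl)$. The series has degree four, and the conductor $r$ of a non-real $\psi$ costs the expected factor $r^2$ on the line $\Re w=0$. We show that the quadratic twist costs only $l$, and that the largest terms still carry a Jacobi symbol. We can then use either the oscillation of the root number and gamma factors or the oscillation of that symbol. This gives the two bounds in \eqref{E bound}. The limit $\eta<2/5$ is the classical one for series of degree four (see \cite{FI}), and we prove nothing beyond it for an individual family.

Section \ref{sec:not} fixes the notation and Section \ref{sec:aux} collects auxiliary estimates. Zagier's series are discussed in Section \ref{sec:Zag}, and the multiple Dirichlet series in Section \ref{sec:MDS}. The first moment is computed in Section \ref{sec:first}. Theorem \ref{thm:second} is proved in Sections \ref{sec:second} and \ref{sec:E}, and the two non-vanishing theorems in Section \ref{sec:proof}.

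\section{Notation}\label{sec:not}

Implied constants may depend on $\epsilon$, $q_0$ and $W_0$. We write $n\sim N$ for $N\le n<2N$, and $U=X/H$, so that $Q=qU$. The Riemann zeta function without its Euler factors at the primes dividing $qq_0$ is denoted by $\zeta_*$. For odd $r\geq1$ let $\tchi_r=(\frac{\cdot}{r})$.

For a character $\chi$ modulo $f$ and $\fa\in\{0,1\}$ put
\[
\fg(\chi)=\frac1{\sqrt f}\sum_{x\Mod{f}}\chi(x)e^{2\pi ix/f},\qquad
G_\fa(s)=\pi^{s-1/2}\frac{\Gamma((1-s+\fa)/2)}{\Gamma((s+\fa)/2)}.
\]
If $\chi$ is primitive and $\chi(-1)=(-1)^\fa$, then
\begin{equation}\label{Dirichlet FE}
L(s,\chi)=i^{-\fa}\fg(\chi)f^{1/2-s}G_\fa(s)L(1-s,\bar\chi).
\end{equation}

For odd $r$ let $\Psi(r)$ be the set of primitive characters modulo $r$ whose component at each $p\mid r$ is non-real; thus $\Psi(1)=\{1\}$. This set is stable under multiplication by real characters modulo $r$. Every character to a modulus $R\equiv8\Mod{16}$ factors uniquely as
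\begin{equation}\label{factorization}
\omega\rho,\qquad \omega\in\Psi(r),\quad \rho\text{ real modulo }8c,
\end{equation}
where $r\mid R$ and $c$ is the product of the odd primes dividing $R$ but not $r$. We write $\ff(\rho)$ for the odd part of the conductor of $\rho$.

By a \emph{factor of degree $k$} we mean a function of $s$ and $\omega\in\Psi(r)$ of the form
\[
\gamma(s,\omega)=\sum_{\fa\in\{0,1\}^k}G_{\fa_1}(s)\cdots G_{\fa_k}(s)\sum_{y}C_\fa(y)\,\omega(y)|y|^{-s}.
\]
Here $y$ runs over the non-zero rationals that are units at the primes dividing $r$, the coefficients do not depend on $s$ or $\omega$, and
\[
\|\gamma\|_\sigma:=\sum_{\fa,y}|C_\fa(y)||y|^{-\sigma}<\infty\quad\text{for all }\sigma<1.
\]
Such a function is holomorphic in $\Re s<1$, and the norm is submultiplicative.

\section{Gauss sums, gamma factors and mean values}\label{sec:aux}

The root number of our functional equation will be
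\[
\mathfrak G(\omega):=\fg(\omega)^2\fg(\omega\tchi_r)^2 .
\]

\begin{lem}\label{lem:Gauss}
For odd $r$ and $(n,r)=1$ we have $\sum_{\omega\in\Psi(r)}\mathfrak G(\omega)\omega(n)\ll r^{1/2+\epsilon}$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem it suffices to prove the bound $O(r^{1/2})$ for $r=p^k$. Extend the sum to all characters modulo $r$. This adds $O(1)$ if $k=1$. It adds nothing if $k\ge2$, because the imprimitive Gauss sums vanish. The extended sum equals $\varphi(r)r^{-2}K$, where
\[
K=\sum_{nx_1x_2x_3x_4\equiv1\Mod{r}}\tchi_r(x_1x_2)\,e^{2\pi i(x_1+x_2+x_3+x_4)/r}.
\]
We claim that $|K|\le4r^{3/2}$. For $k=1$ this is Deligne's bound \cite[Theorem 4.1.1]{Katz}.

For $k\ge2$ let $m=\lfloor k/2\rfloor$. Replace $x_i,x_4$ by $x_i(1+p^{k-m}t)$, $x_4(1-p^{k-m}t)$ and average over $t$. Only the terms with $x_1\equiv\dots\equiv x_4\equiv x\Mod{p^m}$ survive, where $x$ is one of the at most four solutions of $nx^4\equiv1\Mod{r}$. Writing $x_i=x(1+p^my_i)$ for $i\le3$, we get
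\[
x_1+\dots+x_4\equiv4x+xp^{2m}\sum_{i\le j\le3}y_iy_j\Mod{r}.
\]
The quadratic form is non-degenerate modulo $p$, so each $x$ contributes a term of modulus $r^{3/2}$.
\end{proof}

Let $\widetilde W(w)=\int_0^\infty W(x)x^{w-1}dx$. For $w=\sigma+it$ with $\sigma$ bounded, write $\widetilde W(w)=X^wV(t)$. Integration by parts gives, for every $A$,
\begin{equation}\label{V bound}
V^{(j)}(t)\ll_A U^{-1-j}(1+|t|/U)^{-A},\qquad j=0,1.
\end{equation}

\begin{lem}\label{lem:integral}
For small $\epsilon>0$, uniformly in $y>0$,
\[
\int_{(-\epsilon)}\widetilde W(w)\,y^wG_{\fa_1}(w)\cdots G_{\fa_4}(w)\,dw\ll(Xy)^{-\epsilon}U^{3/2+4\epsilon}.
\]
\end{lem}

\begin{proof}
For $\pm t\ge1$, Stirling's formula shows that the product of the four gamma quotients is
$C_\pm(|t|/2\pi)^{2-4w}e^{4it}(1+O(1/|t|))$. The second derivative of the phase is $-4/t$. The second derivative test on dyadic ranges therefore gives
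\[
\int_0^T(Xy)^{it}\prod_{j=1}^4G_{\fa_j}(-\epsilon+it)\,dt\ll(1+|T|)^{5/2+4\epsilon}.
\]
Now integrate by parts and apply \eqref{V bound} with $j=1$.
\end{proof}

We also use two results of Heath-Brown \cite[Theorems 1 and 2]{HB}:
\begin{equation}\label{HB sieve}
\sideset{}{^\flat}\sum_{m\le N}\Bigl|\sideset{}{^\flat}\sum_{j\le J}a_j\leg{m}{j}\Bigr|^2\ll(NJ)^\epsilon(N+J)\sum_j|a_j|^2,
\end{equation}
\begin{equation}\label{HB fourth}
\sum_{\chi}|L(1/2,\chi)|^4\ll N^{1+\epsilon}.
\end{equation}
The symbol $\flat$ restricts a sum to odd square-free integers, and $\chi$ runs over the primitive real characters of conductor at most $N$.

\section{Zagier $L$-series}\label{sec:Zag}

For odd $n,d\ge1$ let
\begin{equation}\label{h def}
h(n,d)=\sum_{f^2\mid(n,d)}f\leg{d/f^2}{n/f^2}.
\end{equation}
This function is multiplicative in $n$ and has period $n$ in $d$. It is unchanged if $d$ is multiplied by an odd square coprime to $n$. For $p\nmid d'$ we have
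\begin{equation}\label{h local}
h(p^k,p^ld')=\leg{d'}{p}^kt(k,l),\qquad
t(k,l)=\begin{cases}p^{\min(k,l)/2},&\min(k,l)\text{ even},\\0,&\text{otherwise}.\end{cases}
\end{equation}
The mean of $h(n,d)$ over $d$ is $0$ unless $n=m^2$, in which case it is $\sum_{f\mid m}\varphi(m/f)/m=1$.

Let $\chi$ be a character modulo $R\equiv8\Mod{16}$ and let $(d,R)=1$. We define
\[
\LL_d(s,\chi)=\sum_{n}\frac{\chi(n)h(n,d)}{n^s},\qquad
\LL^*_d(s,\chi)=\sum_{n}\frac{\chi(n)h(d,n)}{n^s}.
\]
These are twists of the series of \cite{Zag}. By quadratic reciprocity $\LL^*_d(s,\chi)=\LL_d(s,\chi\chi_{-4}^{(d-1)/2})$. If $d=d_0d_1^2$ with $d_0$ square-free, then \eqref{h def} gives
\begin{equation}\label{L decomposition}
\begin{gathered}
\LL_d(s,\chi)=L\bigl(s,\chi\,(\tfrac{d_0}{\cdot})\bigr)T(s,\chi),\\
T(s,\chi)=\sum_{f_1f_2f_3=d_1}\frac{\mu(f_2)\chi(f_2)}{f_2^{s}}\leg{d_0}{f_2}\chi(f_1)^2f_1^{1-2s}.
\end{gathered}
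\end{equation}
Interchanging $f_1$ and $f_3$, we see that
\begin{equation}\label{T FE}
T(s,\chi)=\chi(d_1)^2d_1^{1-2s}T(1-s,\bar\chi).
\end{equation}

\begin{lem}\label{lem:FE}
In the notation of \eqref{factorization},
\begin{equation}\label{L FE}
\LL_d(s,\omega\rho)=\fg(\omega)\,\omega\tchi_r(d)\,(rd)^{1/2-s}\sum_{\nu}\gamma_{\rho,\nu}(s,\omega)\nu(d)\,\LL_d(1-s,\bar\omega\rho).
\end{equation}
Here $\nu$ runs over the real characters modulo $8c$ with $(\ff(\nu),\ff(\rho))=1$. The $\gamma_{\rho,\nu}$ are factors of degree one that do not depend on $d$, and
\begin{equation}\label{gamma norm}
\|\gamma_{\rho,\nu}\|_\sigma\ll c^{\epsilon}\,\ff(\rho)^{1/2-\sigma}\ff(\nu)^{-\sigma}\qquad(-1\le\sigma\le1/2).
\end{equation}
The same statement holds for $\LL^*_d$, with other factors $\gamma^*_{\rho,\nu}$.
\end{lem}

\begin{proof}
Fix the class of $d$ modulo $8$; at the end it is detected by real characters modulo $8$. In particular it is enough to treat $\LL_d$. Let $\rho^*$ be the primitive character inducing $\rho\chi_{-4}^{(d-1)/2}$, and let $f\asymp\ff(\rho)$ be its conductor. The character in \eqref{L decomposition} is induced by the primitive character $\omega\rho^*\tchi_{d_0}$ modulo $rfd_0$, whose normalized Gauss sum is
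\[
\omega(fd_0)\,\rho^*(r)\leg{r}{d}\fg(\omega)\,\fg(\rho^*\tchi_{d_0}).
\]
The last factor is $1$ or $i$ according to the sign of $\rho(-1)$. Hence \eqref{Dirichlet FE} and \eqref{T FE} give \eqref{L FE} with the sum over $\nu$ replaced by a unimodular constant times
\[
i^{-\fa}G_\fa(s)\,\omega(f)f^{1/2-s}\prod_{p\mid2c,\ p\nmid f}\frac{1-e_p\omega(p)p^{-s}}{1-e_p\bar\omega(p)p^{s-1}},\qquad e_p=\rho^*(p)\leg pd .
\]
The parity $\fa$ is detected by $(1\pm\omega(-1))/2$. The factor at $p$ equals
\[
\frac{1-p^{-1}+e_p\bigl(\bar\omega(p)p^{s-1}-\omega(p)p^{-s}\bigr)}{1-\bar\omega(p)^2p^{2s-2}}.
\]
Expand the denominator in a geometric series. For $\sigma\le1/2$, the part without $e_p$ has norm $O(1)$ and the coefficient of $e_p$ has norm $O(p^{-\sigma})$. For odd $p$ we have $e_p=\pm\tchi_p(d)$ with a fixed sign, so the lemma follows on multiplying out.
\end{proof}

Our substitute for a product of two $L$-functions is
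\begin{equation}\label{P def}
\PP_d(z_1,z_2;\chi)=\sum_{k^2\mid d}\frac{\chi(k)^2}{k^{z_1+z_2}}\LL_{d/k^2}(\tfrac12+z_1,\chi)\LL_{d/k^2}(\tfrac12+z_2,\chi).
\end{equation}
We abbreviate $\PP_d(\chi)=\PP_d(0,0;\chi)$ and $\PP_d=\PP_d(\xi)$. Since $\xi$ is real,
\begin{equation}\label{positivity}
\PP_d\ge\LL_d(1/2,\xi)^2 .
\end{equation}

\begin{lem}\label{lem:product}
The coefficient of $\chi(n_1n_2)n_1^{-1/2-z_1}n_2^{-1/2-z_2}$ in \eqref{P def} is
\begin{equation}\label{product}
\sum_{\substack{k\mid(n_1,n_2)\\k^2\mid d}}k\,h\Bigl(\frac{n_1}k,\frac d{k^2}\Bigr)h\Bigl(\frac{n_2}k,\frac d{k^2}\Bigr)=\sum_{f^2\mid(n_1,n_2,d)}f^2\,h\Bigl(\frac{n_1n_2}{f^4},\frac d{f^2}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The left side is the coefficient by definition. Both sides are multiplicative in the pair $(n_1,n_2)$, so let $n_i=p^{k_i}$ and $d=p^ld'$. By \eqref{h local} the sign $(\frac{d'}p)^{k_1+k_2}$ is common to both sides. Let $S$ and $S'$ be the power series in which $u^{k_1}v^{k_2}x^l$ has the coefficients $t(k_1,l)t(k_2,l)$ and $t(k_1+k_2,l)$, respectively. Then \eqref{product} is equivalent to
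\[
(1-p^2u^2v^2x^2)S=(1-puvx^2)S'.
\]
We have $t(k+2,l+2)=p\,t(k,l)$, and $t(k,l)=0$ if $\min(k,l)=1$. Hence all terms with $k_1k_2l\ne0$ vanish on both sides. If $k_1k_2l=0$, both coefficients equal $t(k_1+k_2,l)$.
\end{proof}

We now specialize to $\chi=\xi$. Suppose that $d$ differs from $a$ by a square modulo $qq_0$. The primitive real character $\chi'$ inducing $\xi\,(\frac{d_0}\cdot)$ has conductor $c_0d_0$ with $c_0\mid q_0$. The number $c_0$, the parity $\fa$ and the values $\chi'(p)$ for $p\mid qq_0$ do not depend on $d$. Let $\Lambda(z)$ be the constant multiple of
\[
\Bigl(\frac{c_0}\pi\Bigr)^{z/2}\Gamma\Bigl(\frac{1/2+z+\fa}2\Bigr)\prod_{p\mid qq_0}\Bigl(1-\frac{\chi'(p)}{p^{1/2+z}}\Bigr)^{-1}
\]
with $\Lambda(0)=1$. By \eqref{Dirichlet FE} and \eqref{T FE}, the functions
\begin{equation}\label{even}
\Lambda(z)d^{z/2}\LL_d(\tfrac12+z,\xi),\qquad \Lambda(z_1)\Lambda(z_2)d^{(z_1+z_2)/2}\PP_d(z_1,z_2;\xi)
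\end{equation}
are even in each variable. The first is holomorphic apart from possible simple poles at $z=\pm1/2$.

\section{The multiple Dirichlet series}\label{sec:MDS}

For characters $\chi,\psi$ modulo $R\equiv8\Mod{16}$ put
\begin{equation}\label{Z1}
Z(z_1,z_2,u;\chi,\psi)=\sum_{(d,R)=1}\frac{\psi(d)\PP_d(z_1,z_2;\chi)}{d^{1/2+u}}.
\end{equation}
By Lemma \ref{lem:product}, for large real parts this equals
\begin{equation}\label{Z2}
L(1+2z_1+2z_2+2u,\chi^4\psi^2)\sum_{(n_1n_2,R)=1}\frac{\chi(n_1n_2)\LL^*_{n_1n_2}(1/2+u,\psi)}{n_1^{1/2+z_1}n_2^{1/2+z_2}}.
\end{equation}
Write $x_i=\Re z_i$ and $y=\Re u$. For fixed $R$, formula \eqref{L decomposition} shows that $(s-1)\LL_d(s,\chi)\ll d^{\max(0,1-\Re s)+\epsilon}(1+|s|)^{O(1)}$ in vertical strips. Thus \eqref{Z1} and \eqref{Z2} converge over the convex sets
\[
A=\Bigl\{y>\tfrac12+\sum_i\max(0,\tfrac12-x_i)\Bigr\},\qquad B=\bigl\{x_1,x_2>\tfrac12+\max(0,\tfrac12-y)\bigr\},
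\]
respectively, apart from simple poles at $z_i=1/2$ and at $u=1/2$.

Apply Lemma \ref{lem:FE} to each term of \eqref{Z2}. For small $u$ and large $x_i$ we obtain
\begin{multline}\label{FEu}
Z(z_1,z_2,u;\chi,\omega\rho)=\fg(\omega)r^{-u}\sum_\nu\gamma^*_{\rho,\nu}(\tfrac12+u,\omega)\\
\times Z(z_1+u,z_2+u,-u;\chi\omega\tchi_r\nu,\bar\omega\rho).
\end{multline}
Now apply it to both series in each term of \eqref{P def}. For small $z_i$ and large $y$ we obtain
\begin{multline}\label{FEz}
Z(z_1,z_2,u;\omega\rho,\psi)=\fg(\omega)^2r^{-z_1-z_2}\sum_{\nu,\nu'}\gamma_{\rho,\nu}(\tfrac12+z_1,\omega)\gamma_{\rho,\nu'}(\tfrac12+z_2,\omega)\\
\times Z(-z_1,-z_2,u+z_1+z_2;\bar\omega\rho,\psi\omega^2\nu\nu').
\end{multline}
The next lemma is proved by the method of \cite{BFH,DGH}. We give the argument because our characters need not be real.

\begin{lem}\label{lem:continuation}
Each $Z$ continues meromorphically to $\mathbb C^3$. Its only possible poles are simple ones on the hyperplanes $\lambda=1/2$, where $\lambda$ is one of
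\[
z_1,\quad z_2,\quad u,\quad u+z_1,\quad u+z_2,\quad u+z_1+z_2.
\]
The function $Z(0,0,u;\chi,\psi)$ has polynomial growth in vertical strips.
\end{lem}

\begin{proof}
The polynomial $\Pi=\prod_\lambda(\lambda^2-1/4)$ is invariant under the two involutions of $(z_1,z_2,u)$ in \eqref{FEu} and \eqref{FEz}. Bochner's theorem \cite[Theorem 2.5.10]{Hor} states that a function holomorphic on a connected tube extends to its convex hull. So all the functions $\Pi Z$ are holomorphic over the convex hull of $A\cup B$.

Suppose that they are all holomorphic over a convex open set $\Omega\supset A\cup B$. After multiplication by $\Pi$, the right side of \eqref{FEu} is holomorphic over the part of the image of $\Omega$ where $y<1/2$. This set is convex, and its intersection with $\Omega$ contains an open set on which \eqref{FEu} holds. Hence the $\Pi Z$ extend to the union, and then to its convex hull. The same applies to \eqref{FEz}, with the condition $x_1,x_2<1/2$.

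We use the two equations alternately, twice each. A point with $x_1,x_2,y>1/2$ is carried successively to
\begin{gather*}
(x_1+y,\,x_2+y,\,-y),\qquad(-x_1-y,\,-x_2-y,\,y+x_1+x_2),\\
(x_2,\,x_1,\,-y-x_1-x_2),\qquad(-x_2,\,-x_1,\,-y),
\end{gather*}
and the required condition holds at each step. The resulting convex set contains two opposite octants, so it is $\mathbb R^3$.

The hyperplanes $z_i=-1/2$ meet the tube over $A$, and $u=-1/2$ meets the tube over $B$. They are therefore not polar for any $Z$. By \eqref{FEu} the same is true of $u+z_i=-1/2$, and by \eqref{FEz} of $u+z_1+z_2=-1/2$.

The extension in Bochner's theorem takes no new values, as one sees by extending $1/(F-C)$ for a value $C$ omitted by a function $F$. Hence each step preserves the following property: over any compact set, $\Pi Z\exp(C(z_1^2+z_2^2+u^2))$ is bounded for some $C$. Thus $Z(0,0,u;\chi,\psi)$ has finite order in vertical strips. It is bounded for large $y$. For large $-y$ it has polynomial growth, by \eqref{FEu}, \eqref{FEz} and \eqref{FEu} applied in turn. The Phragm\'en--Lindel\"of principle completes the proof.
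\end{proof}

\section{The first moment}\label{sec:first}

\begin{lem}\label{lem:first}
Let
\[
E_1(z)=\zeta_*(1+2z)\sum_{(l,qq_0)=1}\frac{x_l\,\varphi(l)}{l^{2+z}}.
\]
For $M,Q\le X$ we have
\begin{multline*}
\sum_{d\in\F}W(d)\LL_d(1/2,\xi)\M(d)=2\Delta\int_0^\infty W(x)\operatorname*{res}_{z=0}\frac{\Lambda(z)x^{z/2}E_1(z)}{z}\,dx\\
+O\Bigl(X^{1/2+\epsilon}M+\frac{X^{1+\epsilon}}{Q}\Bigl(\frac{M^2}{X}\Bigr)^{1/8}\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
By \eqref{even},
\[
\LL_d(1/2,\xi)=\frac1{\pi i}\int_{(1+2\epsilon)}(1-4z^2)\Lambda(z)d^{z/2}\sum_n\frac{\xi(n)h(n,d)}{n^{1/2+z}}\frac{dz}z.
\]
The set $\F$ is a union of $O(1)$ classes modulo $qq_0$. For $(nl,qq_0)=1$, the P\'olya--Vinogradov inequality applied to each term of \eqref{h def} gives
\[
\sum_{d\in\F,\ d\le x}h(n,d)\leg dl=\Delta x\,\mathfrak m(n,l)+O\bigl((nl)^{1/2+\epsilon}\bigr),
\]
where $\mathfrak m(n,l)$ is the mean over a period. After partial summation, these errors contribute $O(X^{1/2+O(\epsilon)}M)$.

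The series $\sum_n\xi(nl)\mathfrak m(n,l)n^{-1/2-z}$ is an Euler product over $p\nmid qq_0$. With $u=p^{-1/2-z}$, its factor is $(1-u^2)^{-1}$ for $p\nmid l$, and $(1-p^{-1})u(1-u^2)^{-1}$ for $p\mid l$. Summing over $l$ produces $E_1(z)$. We now move the contour to $\Re z=-1/4$. The pole at $z=0$ has order at most two, so the factor $1-4z^2$ does not affect the residue. The new integral gives the second error term.
\end{proof}

\section{The second moment}\label{sec:second}

Let $\mathcal X$ be the group of characters modulo $qq_0$ whose component modulo $q_0$ is real, so that $|\mathcal X|\asymp\varphi(q)$. Put
\[
\ZZ(z_1,z_2,w;\psi)=\sum_{(d,qq_0)=1}\frac{\psi(d)\PP_d(z_1,z_2;\xi)\M(d)^2}{d^w},
\]
\[
\ZZ_\F(z_1,z_2,w)=\frac1{|\mathcal X|}\sum_{\psi\in\mathcal X}\bar\psi(a)\ZZ(z_1,z_2,w;\psi).
\]
Thus $\ZZ_\F$ is the corresponding series over $d\in\F$.

Open the square $\M(d)^2$ as a sum over $l_1,l_2$, and let $b=[l_1,l_2]$. Only $d$ coprime to $b$ contribute. For such $d$, the Euler factor of $\PP_d(z_1,z_2;\xi)$ at $p\mid b$ is
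\begin{equation}\label{Euler factor}
\prod_{i=1}^2\Bigl(1-\xi(p)\leg dp p^{-1/2-z_i}\Bigr)^{-1}.
\end{equation}
We take out these factors and split each into its even and odd parts in $(\frac dp)$. This gives
\begin{equation}\label{Z expansion}
\ZZ(z_1,z_2,w;\psi)=\sideset{}{^\flat}\sum_{\substack{b\le M^2\\(b,qq_0)=1}}\ \sum_{n\mid b}C_{b,n}(z_1,z_2)\,Z(z_1,z_2,w-\tfrac12;\xi,\psi\tchi_n),
\end{equation}
where the characters in $Z$ are taken modulo $qq_0b$. The coefficients do not depend on $\psi$, and they are holomorphic for $\Re z_i>-1/2$. Together with $(l_1l_2)^{-1/2}(\frac d{l_1l_2})$, the factor \eqref{Euler factor} at $z_1=z_2=0$ has even part $O(p^{-1})$ and odd part $O(p^{-1/2})$. Hence
\begin{equation}\label{C bound}
C_{b,n}(0,0)\ll X^\epsilon n^{1/2}/b.
\end{equation}

Take $z_1=z_2=0$, apply Mellin inversion, and move the contour to $\Re w=-\epsilon$. By Lemma \ref{lem:continuation} we cross only a pole at $w=1$, of order at most four. This proves \eqref{second} with
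\begin{equation}\label{E def}
\begin{gathered}
\Delta P_3(\log x)=\operatorname*{res}_{w=1}x^{w-1}\ZZ_\F(0,0,w),\\
\E=\frac1{2\pi i}\int_{(-\epsilon)}\widetilde W(w)\ZZ_\F(0,0,w)\,dw.
\end{gathered}
\end{equation}

To describe $P_3$, write $u=p^{-1/2-z_1}$ and $v=p^{-1/2-z_2}$. Let $\mathfrak e$ be multiplicative with
\[
\mathfrak e(p)=(1-p^{-1})(1-uv)(u+v),\qquad \mathfrak e(p^2)=(1-p^{-1})(1-u^2v^2),
\]
and set
\[
E_2(z_1,z_2)=\zeta_*(1+2z_1)\zeta_*(1+2z_2)\zeta_*(1+z_1+z_2)\sum_{(l_1l_2,qq_0)=1}\frac{x_{l_1}x_{l_2}\,\mathfrak e(l_1l_2)}{\sqrt{l_1l_2}}.
\]

\begin{lem}\label{lem:P3}
We have
\begin{equation}\label{P3}
P_3(\log x)=\lim_{z_1,z_2\to0}\sum_{e_1,e_2=\pm1}E_2(e_1z_1,e_2z_2)\prod_{i=1}^2\Lambda(e_iz_i)x^{e_iz_i/2},
\end{equation}
and the sum is holomorphic for $|z_1|,|z_2|<1/8$.
\end{lem}

\begin{proof}
For large $\Re z_i$, the function $d\mapsto\PP_d(z_1,z_2;\xi)\M(d)^2$ is a uniformly convergent series of periodic functions with periods coprime to $qq_0$. The residue of $\ZZ_\F$ at $w=1$ is $\Delta$ times its mean. For fixed $l_1,l_2$ this mean is a product over $p\nmid qq_0$. If $p\nmid l_1l_2$, the right side of \eqref{product} shows that the local factor is
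\[
\frac1{1-u^2v^2}\sum_{k_1+k_2\text{ even}}u^{k_1}v^{k_2}=\frac1{(1-u^2)(1-v^2)(1-uv)}.
\]
If $p^j\,\|\,l_1l_2$ with $j\geq1$, then by \eqref{Euler factor} it is $\mathfrak e(p^j)$ times this expression. So the residue is $\Delta E_2(z_1,z_2)$. By continuation the same holds for generic small $z_i$.

For such $z_i$ the poles of $\ZZ_\F$ are at $w=1$, $1-z_1$, $1-z_2$ and $1-z_1-z_2$. The last three residues are obtained from the first by the symmetries \eqref{even}. Hence the sum in \eqref{P3} equals
\[
\frac{\Lambda(z_1)\Lambda(z_2)x^{(z_1+z_2)/2}}{2\pi i\,\Delta}\oint_{|w-1|=1/2}x^{w-1}\ZZ_\F(z_1,z_2,w)\,dw,
\]
which implies both assertions.
\end{proof}

\section{Analysis of $\E$}\label{sec:E}

In this section $\epsilon$ is the small number in \eqref{E def}, and $A\lesssim B$ means $A\ll X^{O(\epsilon)}B$. Factor $\psi\in\mathcal X$ as $\psi=\omega\rho_0$ according to \eqref{factorization}. Then $\omega\in\Psi(r)$ with $r\mid q$, and $\rho_0$ is real modulo $q_0q_2$, where $q_2$ is the product of the primes dividing $q$ but not $r$. Note that $rq_2\le q$, and that there are $\lesssim1$ choices of $r$ and $\rho_0$.

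\begin{lem}\label{lem:dual}
For $\Re w=-\epsilon$ we have
\begin{multline}\label{dual}
\ZZ(0,0,w;\omega\rho_0)=\mathfrak G(\omega)r^{2-4w}\sum_{\xi_1,\rho_1}\ \sum_{gjk\le M^2}\beta(w,\omega)\\
\times\sum_{(m,gkqq_0)=1}\bar\omega\rho_1(m)\leg mj\frac{\PP_m(\xi_1\tchi_g)}{m^{1-w}}.
\end{multline}
Here $\xi_1,\rho_1$ run over the real characters modulo $q_0q_2$, regarded modulo $qq_0$, and $gjk$ is square-free and coprime to $qq_0$. Each $\beta$ is a factor of degree four, which depends on the outer variables but not on $m$, and
\begin{equation}\label{beta bound}
\|\beta\|_\sigma\lesssim q_2^{1-2\sigma}(gjk)^{-2\sigma}j^{1/2}\qquad(-\epsilon\le\sigma\le1/2).
\end{equation}
\end{lem}

\begin{proof}
Consider a term of \eqref{Z expansion} and put $\rho=\rho_0\tchi_n$. Apply \eqref{FEu}, then \eqref{FEz} with $\omega\tchi_r$ in place of $\omega$, and then \eqref{FEu} again. With $\rho'=\rho\nu_2\nu_3$ and $\xi'=\xi\nu_1\nu_4$, the result is
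\begin{multline*}
Z(0,0,w-\tfrac12;\xi,\omega\rho)=\mathfrak G(\omega)r^{2-4w}\\
\times\sum_{\nu_1,\dots,\nu_4}\gamma^*_{\rho,\nu_1}\gamma_{\xi\nu_1,\nu_2}\gamma_{\xi\nu_1,\nu_3}\gamma^*_{\rho',\nu_4}\,Z(0,0,\tfrac12-w;\xi',\bar\omega\rho').
\end{multline*}
The outer two factors are evaluated at $(w,\omega)$. The inner two are evaluated at $(w,\omega\tchi_r)$, which only changes the signs of their coefficients.

We bound the norm of the product by \eqref{gamma norm}, one prime at a time. At the cost of $X^{O(\epsilon)}$ we may assume that $0\le\sigma\le1/2$. The primes dividing $q_0$ contribute $O(1)$. Let $p\mid q_2b$, so that $\xi$ is unramified at $p$. Recall that the two subscripts of a factor are never both ramified at $p$. There are three cases.
\begin{itemize}
\item If $\nu_1$ is ramified, then $\rho$, $\nu_2$ and $\nu_3$ are not, and hence neither is $\rho'$. The contribution is at most $p^{1-2\sigma}$.
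\item If $\nu_1$ is unramified and $\rho,\rho'$ are both ramified or both unramified, the contribution is at most $p^{1-2\sigma}$.
\item If $\nu_1$ is unramified and exactly one of $\rho,\rho'$ is ramified, then so is one of $\nu_2,\nu_3$. The contribution is at most $p^{1/2-2\sigma}$.
\end{itemize}
Moreover, if $\rho'$ is ramified at $p$, then $\nu_1$ and $\nu_4$ are not, and so $\xi'$ is not.

We may therefore write $\rho'=\rho_1\tchi_{n'}$ and $\xi'=\xi_1\tchi_g$ with $gn'\mid b$. The norm of the product is $\lesssim(q_2b)^{1-2\sigma}(n'/n)^{1/2}$. After multiplication by \eqref{C bound} this becomes $q_2^{1-2\sigma}b^{-2\sigma}n'^{1/2}$.

Now expand the dual series $Z$ by \eqref{Z1}, with summation variable $m$ coprime to $qq_0b$. Its coefficients lack the Euler factors at $p\mid b/g$, so they equal
\[
\bar\omega\rho_1(m)\PP_m(\xi_1\tchi_g)\leg m{n'}\prod_{p\mid b/g}\Bigl(1-\frac{\xi_1\tchi_g(p)}{\sqrt p}\leg mp\Bigr)^2.
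\]
The product of the last two factors is a combination of the symbols $(\frac mj)$, $j\mid b/g$, with coefficients $\lesssim(j/n')^{1/2}$. Setting $k=b/(gj)$ and collecting terms gives \eqref{dual} and \eqref{beta bound}. The series over $m$ converges absolutely by \eqref{P mean2} below.
\end{proof}

Write $m=m_0m_1^2$ with $m_0$ square-free. By \eqref{L decomposition} we have $\PP_m(\xi_1\tchi_g)\lesssim m^{\epsilon/8}L(1/2,\chi)^2$, where $\chi$ is primitive and real of conductor $O(q_2gm_0)$. The character $\chi$ determines the product $gm_0$. Hence \eqref{HB fourth} gives, for fixed $m_1$,
\begin{equation}\label{P mean1}
\sum_{g\sim G}\ \sum_{m_0m_1^2\sim N}\PP_{m}(\xi_1\tchi_g)^2\lesssim\frac{q_2GN^{1+\epsilon/2}}{m_1^2},
\end{equation}
where the variables are restricted as in \eqref{dual}. In particular, for fixed $g$,
\begin{equation}\label{P mean2}
\sum_{m\sim N}\PP_m(\xi_1\tchi_g)^2\lesssim q_2gN^{1+\epsilon/2}.
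\end{equation}
We insert \eqref{dual} into \eqref{E def} and estimate the result in three ways.

\begin{lem}
We have $\E\lesssim Q^{3/2}M^3$.
\end{lem}

\begin{proof}
Fix $r$ and $\rho_0$, and expand each $\beta$ as a series over $y$. In each term the sum over $\omega$ is $\sum_\omega\mathfrak G(\omega)\omega(y/(am))$, which is $\lesssim r^{1/2}$ by Lemma \ref{lem:Gauss}. The integral over $w$ is that of Lemma \ref{lem:integral}, with $m/(r^4|y|)$ in place of $y$. By \eqref{P mean2} and Cauchy's inequality,
\[
\sum_m\PP_m(\xi_1\tchi_g)m^{-1-\epsilon}\lesssim(q_2g)^{1/2}.
\]
Using \eqref{beta bound} with $\sigma=-\epsilon$, we conclude that
\[
\E\lesssim\frac{U^{3/2}}q\max_{r\mid q}r^{5/2}q_2^{3/2}\sum_{gjk\le M^2}(gj)^{1/2}\lesssim(qU)^{3/2}M^3.\qedhere
\]
\end{proof}

\begin{lem}
We have $\E\lesssim Q^2M^2+X^{1/2}M$.
\end{lem}

\begin{proof}
Split the sum over $m$ into dyadic blocks $m\sim N$. Each block is holomorphic in $\Re w<1$, so we may integrate it on either of the lines $\sigma=-\epsilon$ and $\sigma=1/2$. By \eqref{V bound} and Stirling's formula, the integral of $|\widetilde W(w)|$ against the four gamma quotients is $O(X^\sigma U^{2-4\sigma})$.

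Fix $\psi$ and $w$, and restrict to $g\sim G$, $j\sim J$, $k\sim K$ with $GJK\le M^2$. For fixed $k$ and $m_1$ apply Cauchy's inequality in $(g,m_0)$, keeping the sum over $j$ inside. By \eqref{P mean1}, \eqref{HB sieve} and \eqref{beta bound}, the sum over $g,j,m_0$, without the gamma quotients, is
\[
\lesssim q_2^{1-2\sigma}(GJK)^{-2\sigma}N^{\sigma-1+\epsilon/3}\Bigl(\frac{q_2GN}{m_1^2}\Bigr)^{1/2}\Bigl(GJ^2\Bigl(\frac N{m_1^2}+J\Bigr)\Bigr)^{1/2}.
\]
Summing over $k$ and $m_1$, we find that the block contributes
\[
\lesssim X^\sigma(rUM)^{2-4\sigma}q_2^{3/2-2\sigma}N^{\sigma+\epsilon/2}\bigl(1+MN^{-1/2}\bigr)
\]
to the integral of $\widetilde W(w)\ZZ(0,0,w;\psi)$.

Take $\sigma=1/2$ for $N\le M^2$ and $\sigma=-\epsilon$ otherwise. The total is
\[
\lesssim X^{1/2}q_2^{1/2}M+(rUM)^2q_2^{3/2}.
\]
There are $\lesssim r$ characters $\psi$ with a given $r$, each has weight $\lesssim1/q$, and $rq_2\le q$. The lemma follows.
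\end{proof}

\begin{lem}
If $H=X$, then \eqref{E average} holds.
\end{lem}

\begin{proof}
We take absolute values for each $\psi$ and each $g,j,k$, which removes the dependence on $a$. Write $q=rs$ with $r\sim R_0$, and fix $s$ and $q_2\mid s$. The coefficient $\PP_m(\xi_1\tchi_g)$ depends on $r$ only through its missing Euler factors at $p\mid r$. Restore them as in the proof of Lemma \ref{lem:dual}. This replaces $\omega$ by $\lesssim1$ characters $\omega\tchi_{r'}$ with $r'\mid r$, all of which lie in $\Psi(r)$.

Now apply Cauchy's inequality, the classical large sieve
\[
\sum_{r\sim R_0}\sum_{\omega\in\Psi(r)}\Bigl|\sum_{m\sim N}a_m\omega(m)\Bigr|^2\ll(R_0^2+N)\sum_m|a_m|^2,
\]
and \eqref{P mean2}. They show that the absolute value of the block $m\sim N$ of the inner sum in \eqref{dual}, summed over $r$ and $\omega$, is
\[
\lesssim R_0(R_0^2+N)^{1/2}(q_2g)^{1/2}N^{\sigma-1/2+\epsilon/2}.
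\]
This has to be multiplied by $X^\sigma R_0^{2-4\sigma}$ and by \eqref{beta bound}. Take $\sigma=1/2$ for $N\le R_0^2$ and $\sigma=-\epsilon$ otherwise. After summing over $N,g,j,k$, the left side of \eqref{E average} is
\[
\lesssim\max_{R_0\le Q}\frac1Q\sum_{s\le Q/R_0}\bigl(X^{1/2}R_0^2s^{1/2}M+R_0^3s^{3/2}M^3\bigr)\ll X^{1/2}QM+Q^2M^3.\qedhere
\]
\end{proof}

These three lemmas complete the proof of Theorem \ref{thm:second}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:almostall}}\label{sec:proof}

Fix $0<\theta<\vartheta$, and put $M=X^{\theta/2}$ and $\kappa=1/\theta$. Let $F$ be a real, smooth, compactly supported function that vanishes on $[1,\infty)$, and choose
\[
x_l=\mu(l)F\Bigl(\frac{\log l}{\log M}\Bigr).
\]
Let $Y$ be a large constant, and assume that every prime $p\le Y$ divides $qq_0$. The proportion that we obtain from a mollifier of this length is the one found in \cite[Section 6]{Sound}. We recompute it uniformly in $q$, using the Fourier method of \cite[Appendix D]{GT}.

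\begin{lem}\label{lem:main terms}
Put
\[
S_1=\int_0^1(y+\kappa)F''(y)\,dy,\qquad S_2=S_1^2+\frac{\kappa^3}3\int_0^1F''(y)^2dy.
\]
Uniformly for $X\le x\le2X$ and $q\le X$,
\begin{align*}
2\operatorname*{res}_{z=0}\frac{\Lambda(z)x^{z/2}E_1(z)}z&=S_1+O(Y^{-1/2})+o(1),\\
P_3(\log x)&=S_2+O(Y^{-1/2})+o(1)
\end{align*}
as $X\to\infty$. The constants in $O(Y^{-1/2})$ depend only on $F$ and $\theta$.
\end{lem}

\begin{proof}
Write $F(y)=\int e^{-\lambda y}\phi(t)\,dt$, where $\lambda=1+it$ and $\phi$ is a Schwartz function. Put $z_i=\alpha_i/\log M$ with $|\alpha_1|=1/4$ and $|\alpha_2|=1/2$, and put $v_j=\lambda_j/\log M$. The sum over $l_1,l_2$ in $E_2$ becomes the integral, against $\phi(t_1)\phi(t_2)$, of the absolutely convergent product
\begin{multline*}
\prod_{p\nmid qq_0}\Bigl(1-\frac{\mathfrak e(p)}{p^{1/2+v_1}}-\frac{\mathfrak e(p)}{p^{1/2+v_2}}+\frac{\mathfrak e(p^2)}{p^{1+v_1+v_2}}\Bigr)\\
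=\frac{\zeta_*(1+v_1+v_2)}{\prod_{i,j}\zeta_*(1+z_i+v_j)}\prod_{p\nmid qq_0}\bigl(1+O(p^{-3/2})\bigr).
\end{multline*}
The last product is $1+O(Y^{-1/2})$. The whole expression is bounded by a power of $\log X$, so we may restrict to $|t_j|\le\sqrt{\log X}$.

We have $\sum_{p\mid q}p^{-1}\log p\ll\log\log X$ and $\sum_{p\mid q}p^{-1/2}\log p\ll\sqrt{\log X}$. Therefore, at all the points that occur,
\[
\zeta_*(1+s)=\frac{\varphi(qq_0)}{qq_0}\,\frac{1+o(1)}s,\qquad\Lambda(\pm z_i)x^{\pm z_i/2}=e^{\pm\kappa\alpha_i}+o(1).
\]
In $E_2$ there are four zeta functions in the numerator and four in the denominator, so the factors $\varphi(qq_0)/(qq_0)$ and $\log M$ cancel. Up to $O(Y^{-1/2})+o(1)$, the sum in \eqref{P3} is thus
\[
\iint\frac{\phi(t_1)\phi(t_2)}{\lambda_1+\lambda_2}\sum_{e_1,e_2=\pm1}\frac{f(e_1\alpha_1)f(e_2\alpha_2)}{4e_1e_2\alpha_1\alpha_2(e_1\alpha_1+e_2\alpha_2)}\,dt_1dt_2,
\]
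where $f(\alpha)=e^{\kappa\alpha}(\alpha+\lambda_1)(\alpha+\lambda_2)=\sum_nf_n\alpha^n$. In terms of the even and odd parts $f^{\pm}$ of $f$, the inner sum is
\[
\frac{f^+(\alpha_1)f^-(\alpha_2)/\alpha_2-f^+(\alpha_2)f^-(\alpha_1)/\alpha_1}{\alpha_1^2-\alpha_2^2}.
\]
This function is entire, and its value at the origin is
\[
f_1f_2-f_0f_3=(\lambda_1+\lambda_2)(1+\kappa\lambda_1)(1+\kappa\lambda_2)+\frac{\kappa^3}3\lambda_1^2\lambda_2^2.
\]
We average over the two circles to pass to $\alp_1=\alpha_2=0$. The formula for $P_3$ then follows from
\[
\int(1+\kappa\lambda)\phi(t)\,dt=F(0)-\kappa F'(0)=S_1,
\]
\[
\iint\frac{\lambda_1^2\lambda_2^2}{\lambda_1+\lambda_2}\phi(t_1)\phi(t_2)\,dt_1dt_2=\int_0^1F''(y)^2dy.
\]

In the same way, for $z=\alpha/\log M$ with $|\alpha|=1/2$,
\[
E_1(z)=\int\frac{\alpha+\lambda}{2\alpha}\phi(t)\,dt+O(Y^{-1/2})+o(1).
\]
The residue of $e^{\kappa\alpha}(\alpha+\lambda)\alpha^{-2}$ at the origin is $1+\kappa\lambda$, which gives the first formula.
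\end{proof}

Assume first the hypotheses of Theorem \ref{thm:main}. The main terms have size $\Delta H\asymp X/Q$. If $\theta<(2-5\eta)/3$, the first bound in \eqref{E bound} is $o(X/Q)$. If $\theta<1-3\eta$, the second one is. In both cases $\theta<1-2\eta$, so the errors in Lemma \ref{lem:first} are also $o(X/Q)$.

Choose $0\le W_0\le1$. Then \eqref{positivity}, Cauchy's inequality and Lemma \ref{lem:main terms} give
\begin{multline}\label{Cauchy}
\#\{d\in\F\cap(X,X+H]:\ \LL_d(1/2,\xi)\ne0\}\\
\ge\Bigl(\frac{S_1^2}{S_2}+O(Y^{-1/2})+o(1)\Bigr)\Delta H\int_0^1W_0(y)\,dy.
\end{multline}
As $F''$ tends to $y+\kappa$ in $L^2[0,1]$, the ratio $S_1^2/S_2$ tends to
\[
1-\frac{\kappa^3}{(1+\kappa)^3}=1-\frac1{(1+\theta)^3}.
\]

The set $\F\cap(X,X+H]$ has $\Delta H+O(1)$ elements. None of them has a prime factor $p\le Y$, so the number that are not square-free is at most
\[
\sum_{Y<p\le\sqrt{2X}}\Bigl(\frac{\Delta H}{p^2}+O(1)\Bigr)\le\bigl(Y^{-1}+o(1)\bigr)\Delta H.
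\]
Here we used $\eta<1/2$. We choose $\theta$, $F$ and $W_0$ first, then $Y$, and finally take $X$ large. It follows from \eqref{Cauchy} that $L(1/2,\xi\,(\frac d\cdot))\ne0$ for a proportion at least $1-(1+\vartheta)^{-3}-\epsilon$ of the square-free $d\in\F\cap(X,X+H]$.

It remains to pass to $\mathcal D$. Let $q_0$ be $8$ times the product of the odd primes $p\le Y$ that do not divide $q$. The number of possible $q_0$ is bounded in terms of $Y$. Write $D=D_0d$, where $d$ is the largest positive divisor of $D$ coprime to $q_0$, so that $D_0\mid q_0$. Partition $\mathcal D$ according to $D_0$ and to the class of $d$ in $(\mathbb Z/q_0)^\times$ modulo squares.

In each part, $d$ runs over all square-free elements of a set $\F$ in the interval $(X/|D_0|,(X+H)/|D_0|]$. This rescaling does not change $Q$. With $\xi=(\frac{D_0}\cdot)$, the values $L(1/2,\chi_D)$ and $L(1/2,\xi\,(\frac d\cdot))$ differ by finitely many non-zero Euler factors. The lower bound above therefore holds in every part, which proves Theorem \ref{thm:main}.

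For Theorem \ref{thm:almostall} let $\theta<\frac23(1-2\eta)$. The right side of \eqref{E average} is then $O(X^{1-2\delta})$ for some $\delta>0$. Hence $\max_a|\E|\le X^{1-\delta}/Q$ for all but $O(QX^{-\delta})$ moduli, simultaneously for the boundedly many pairs $(q_0,D_0)$. Since $\theta<1-2\eta$ and $\eta<1/2$, the rest of the argument applies unchanged to the remaining moduli. \qed

\begin{thebibliography}{99}

\bibitem{BZ} D. Basak and A. Zaharescu, \emph{Non-vanishing of Dirichlet $L$-functions with moduli in short intervals and arithmetic progressions}, arXiv:2409.12474.

\bibitem{BFH} D. Bump, S. Friedberg and J. Hoffstein, \emph{On some applications of automorphic forms to number theory}, Bull. Amer. Math. Soc. 33 (1996), 157--175.

\bibitem{CG} G. Chinta and P. E. Gunnells, \emph{Weyl group multiple Dirichlet series constructed from quadratic characters}, Invent. Math. 167 (2007), 327--353.

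\bibitem{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. 139 (2003), 297--360.

\bibitem{DW} A. Diaconu and I. Whitehead, \emph{On the third moment of $L(\frac12,\chi_d)$ II: the number field case}, arXiv:1804.00690.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Summation formulae for coefficients of $L$-functions}, Canad. J. Math. 57 (2005), 494--505.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Jut} M. Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real characters}, Analysis 1 (1981), 149--161.

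\bibitem{Katz} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton Univ. Press, 1988.

\bibitem{Sono} K. Sono, \emph{The second moment of quadratic Dirichlet $L$-functions}, J. Number Theory 206 (2020), 194--230.

\bibitem{Sound} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000), 447--488.

\bibitem{Zag} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
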